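# Optimal variable selection for every design matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jin, Zhang and Zhang showed that the minimax Hamming error for selecting rare and weak signals can be attained efficiently when the Gram matrix is sparse. We show that, for randomly placed effects with no beta-min condition, no assumption on the design is needed if quasi-polynomial time is allowed. For every design with normalized columns, rounding polynomials of degree $O(\log p)$ attains the minimax Hamming risk of that design, up to an arbitrarily small shift in the phase diagram. The polynomials can be computed in time $p^{O(\log p)}$. Under a beta-min prior, such polynomials succeed throughout the interior of the optimal region of almost full recovery, again for every design. Both results follow from a simulation theorem: any bounded statistic, averaged over a little artificial signal and noise, is essentially a polynomial of logarithmic degree.

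## 1. Introduction

### 1.1 Previous results

Consider the linear model
$$Y=X\beta+z,\qquad z\sim N(0,I_n),$$
where the known matrix $X$ has columns $x_1,\dots,x_p$ of norm at most 1. Suppose about $p^{1-\vartheta}$ coefficients are nonzero, with size of order $\sqrt{2r\log p}$. The smallest possible number of selection errors divides the $(\vartheta,r)$ plane into regions of exact recovery, almost full recovery and no recovery. This is the *phase diagram*.

Jin, Zhang and Zhang [1] sought a computationally feasible method that is optimal under conditions "as general as possible". They showed that the lasso and subset selection are suboptimal even when $X^\top X$ has $2\times2$ blocks. The best results I know of are the following.

* **Sharp exponents for structured designs.** Graphlet Screening [1], building on [2], is optimal when the rows of the population Gram matrix lie in an $\ell_\gamma$ ball with $\gamma<1$ and its small principal submatrices are well conditioned. Ke, Jin and Fan [3] treat Gram matrices that become sparse after linear filtering. Ke and Wang [4] analyse six standard methods for $2\times2$ blocks. For orthogonal and i.i.d. designs see [5, 6].
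* **General dependence.** Exhaustive search has optimal sample complexity up to constants, in the worst case over classes of designs [7]. For worst-case supports there are computational lower bounds [7, 8].
* **Random supports.** Candès and Plan [9] treat incoherent designs. Chandrasekaran, Meka and Stavropoulos [10] treat essentially arbitrary designs in polynomial time. Their guarantee is for prediction, and it loses polynomial factors in the sparsity.

For an arbitrary design, no method substantially faster than enumerating supports appears to have been known to attain the optimal phase diagram.

### 1.2 Model

Write $L=\log p$. By projecting onto the column space of $X$, we may assume $n\le p$.

To *place* a list of effects $m=(m_1,\dots,m_k)$, draw independent uniform positions $J_i\in[p]$ and set
$$\beta_j=\sum_{i:J_i=j}m_i .$$
Fix $\vartheta\in(0,1)$, $r>0$ and $a\ge1$, and put
$$s=\lfloor p^{1-\vartheta}\rfloor,\qquad \tau=\sqrt{2rL},\qquad M=a\tau .$$
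Let $\mathcal M(s)$ be the set of lists of length at most $s$ with entries in $[-M,M]$. We lengthen lists by zeros when convenient.

Effects may be arbitrarily small, so we call coordinate $j$ *scored* if $\beta_j=0$ or $|\beta_j|\ge\tau$. A possibly randomized selector $\hat S(Y)\in\{-1,0,1\}^p$ has Hamming risk
$$R(\hat S,m)=\mathbb E\,\#\{j\text{ scored}:\hat S_j\ne\operatorname{sgn}\beta_j\}.$$
The minimax risk of the design, with no limit on computation, is
$$R_X^*(\vartheta,r)=\inf_{\hat S}\sup_{m\in\mathcal M(s)}R(\hat S,m).$$

A selector is *low-degree* if $\hat S_j$ is the point of $\{-1,0,1\}$ nearest to $P_j(Y)$, where the $P_j$ are polynomials of degree $O(L)$ computed from $X$ by a randomized algorithm in $p^{O(L)}$ steps. A step is an arithmetic operation or a draw of a uniform or Gaussian variable.

Implied constants, and the meaning of "large $p$", depend only on the fixed parameters.

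### 1.3 Results

**Theorem 1.** Fix $0<\vartheta'<\vartheta<1$, $0<r'<r$, $a\ge1$ and $A>0$. For large $p$ and every design $X$, there is a low-degree selector with
$$\sup_{m\in\mathcal M(s)}R(\hat S,m)\le100\,R_X^*(\vartheta',r')+p^{-A}.$$

There is no condition on correlations, eigenvalues, rank or sample size. The benchmark is the minimax risk of the given $X$, and $(\vartheta',r')$ may be arbitrarily close to $(\vartheta,r)$.

For a sequence of designs, let $\chi^*(\vartheta,r)=\limsup_p\log R_X^*(\vartheta,r)/\log p$. Let $\chi^{\rm low}$ be the infimum of the corresponding exponent over low-degree selectors.

**Corollary 2.** For every sequence of designs, $\chi^{\rm low}=\chi^*$ at all but countably many points of each line of slope one, and hence almost everywhere. At every interior point of the exact recovery region $\{\chi^*<0\}$, a low-degree selector has risk tending to zero.

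*Proof.* Theorem 1 gives $\chi^*(\vartheta,r)\le\chi^{\rm low}(\vartheta,r)\le\chi^*(\vartheta-u,r-u)$ for small $u>0$. This proves the second claim. The function $\chi^*$ is nonincreasing in $\vartheta$, because the classes are nested. It is nonincreasing in $r$, because one can add noise and rescale. A monotone function on a line has only countably many discontinuities. ∎

The next result treats beta-min priors, including the two-point prior in which every effect equals $\tau$. Fix a samplable distribution $\pi$ on $\{1\le|t|\le a\}$. Let the list consist of $s$ independent draws from $\pi$, each multiplied by $\tau$. Let $R_X^\pi(\vartheta,r)$ be the Bayes risk.

**Theorem 3.** For any sequence of designs, let
$$\mathcal A=\{(\vartheta,r):\ \limsup_p\log R^\pi_X(\vartheta,r)/\log p<1-\vartheta\}$$
be the region where almost full recovery is possible at a polynomial rate. At every interior point of $\mathcal A$, a low-degree selector has risk $O(sp^{-c})$ for some $c>0$. Here the constants may depend on the sequence.

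Both theorems rest on the following statement.

**Theorem 4 (simulation).** Fix $b,\delta,\eta,A>0$. Let $p$ be large, $1\le s\le p$ and $M=b\sqrt L$. For every design $X$ there are

* a random list $m^\circ\in\mathcal M(sp^\eta)$, and
* an event $\mathcal E$, decidable in polynomial time from $J_1,\dots,J_s$, with $\mathbb P(\mathcal E^c)\le p^{-A}$,

with the following property. Let $\beta^\circ$ be a placement of $m^\circ$, and let $z^\circ\sim N(0,I_n)$ be independent of it. For any measurable $f:\mathbb R^n\to[-1,1]$, put
$$F(y)=\mathbb E f\big(y+X\beta^\circ+\sqrt\delta\,z^\circ\big).$$
Then there is a polynomial $P$ of degree $O(L)$, with coefficients bounded by $p^{O(L)}$, such that
$$\mathbb E\big[\,|P(Y)-F(Y)|\,\mathbf 1_{\mathcal E}\big]\le p^{-A}\qquad\text{for every }m\in\mathcal M(s).$$

**Scope.** The running time is quasi-polynomial with large constants, so the method is not a practical competitor to Graphlet Screening. It uses the parameters $\vartheta,r,a$. Positions are drawn with replacement, which affects an $O(p^{-\vartheta})$ fraction of the effects. Effect sizes do not depend on positions, whereas [1] allows them to. Under a beta-min condition I obtain the almost full recovery region but not the exact exponent. In particular, the theorem of [1] is not a special case of these results.

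### 1.4 Idea of the proof

The artificial effects outnumber the real ones by a power of $p$. As a result, interactions among $c$ real effects contribute only $p^{-\Omega(c)}$ to $F$. This remains true when the real effects are shrunk by any factor $\zeta\in[0,1]$, because the artificial effects come in all sizes.

It follows that the statistic is essentially a bounded analytic function of $\zeta$ in a fixed neighbourhood of that segment. It is then determined, to polynomial accuracy, by $O(\log p)$ Taylor coefficients at $\zeta=0$. These coefficients are Hermite polynomials in the data.

The last step is Barvinok's interpolation method [11]. The bound on interactions is a symmetry argument in the style of [12]. The fitting step adapts the polynomial regression of [13]. Gaussian smoothing alone has been used to obtain polynomial approximations, for example in [14] and [15, Appendix E.3]. There the degree scales with the squared norm of the signal, which here is typically of order $s\log p$ or more.

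## 2. Standard tools

**(T1) Matrix Chernoff bounds** [16, Theorem 1.1]. Let $Z$ be a sum of independent positive semidefinite $n\times n$ matrices, each of norm at most $b$. If $\mathbb EZ=I$, then $\mathbb P(\lambda_{\min}(Z)\le\frac12)\le ne^{-1/(8b)}$. If $b=1$ and $\|\mathbb EZ\|\le\mu\le k$, then $\mathbb P(\|Z\|\ge k)\le n(e\mu/k)^k$.

**(T2) Chebyshev interpolation** [17, Theorems 8.2 and 15.2]. Let $t_l=M\cos(\pi l/G)$ for $0\le l\le G$. We call these the *nodes*. For $|t|\le M$, their Lagrange weights satisfy
$$\sum_l\lambda_l(t)=1,\qquad \sum_l|\lambda_l(t)|\le\Lambda:=1+\log(G+1).$$
If $\varphi$ is entire and $|\varphi|\le b$ on the strip $|\operatorname{Im}t|\le M$, then $|\varphi(t)-\sum_l\lambda_l(t)\varphi(t_l)|\le4b\,2^{-G}$ on $[-M,M]$.

**(T3) The Ornstein–Uhlenbeck operator** [18, Chapter 11]. Let $\gamma=N(0,I_n)$, and let $h=\sum_kh_k$ be the decomposition of $h\in L^2(\gamma)$ by Hermite degree. For complex $|\zeta|<1$, the operator $T_\zeta h=\sum_k\zeta^kh_k$ is a contraction of $L^2(\gamma)$. For $\zeta\in[0,1)$,
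$$T_\zeta h(y)=\mathbb Eh\big(\zeta y+\sqrt{1-\zeta^2}\,z\big),\qquad \|T_\zeta h\|_2\le\|h\|_{1+\zeta^2}.$$

**(T4) The two-constants theorem** [19, §4.3]. Let $0<\rho<1$. Let $\omega$ be the continuous function on the closed unit disc that equals 1 on $[0,\rho]$, equals 0 on the circle, and is harmonic elsewhere. If $\varphi$ is analytic in the disc, with $|\varphi|\le b_0$ there and $|\varphi|\le b_1$ on $[0,\rho]$, then $|\varphi|\le b_0^{1-\omega}b_1^{\omega}$.

## 3. Padding with artificial effects

Write $e_c$ for the elementary symmetric polynomial of degree $c$.

**Lemma 5.** Let $V_i=1+\nabla_i$, $i\in[k]$, be commuting operators, and let $d\ge1$. There are weights $\kappa_T\ge0$ with $\sum_T\kappa_T\le k$ such that
$$\prod_iV_i-\sum_{c<d}e_c(\nabla)=\sum_{T\subseteq[k],\ |T|\le k-d}\kappa_T\Big(\prod_{i\in T}V_i\Big)\,e_d(\nabla_i:i\notin T).$$

*Proof.* Let $\Psi(\theta)=\prod_i(1+\theta\nabla_i)$. Since $1+\theta\nabla_i=(1-\theta)+\theta V_i$,
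$$\frac{\Psi^{(d)}(\theta)}{d!}=\sum_{|T|\le k-d}\theta^{|T|}(1-\theta)^{k-d-|T|}\Big(\prod_{i\in T}V_i\Big)e_d(\nabla_i:i\notin T).$$
Taylor's formula with integral remainder gives the identity, with
$$\kappa_T=d\int_0^1\theta^{|T|}(1-\theta)^{k-|T|-1}\,d\theta .$$
These weights sum to $d\sum_{i=d}^k1/i\le k$. ∎

In the rest of this section, positions are uniform on an arbitrary nonempty set $\mathcal J\subseteq[p]$. On bounded functions on $\mathbb R^n$, define
$$S_xh(y)=h(y+x),\qquad \Phi_vh(y)=\mathbb Eh(y+\sqrt v\,z),\qquad U(t)=\mathbb E_JS_{tx_J},\qquad U_l=U(t_l).$$
These operators commute and are contractions in the supremum norm.

The *$(G,d,N)$-padding* is the random list that contains each node $t_l$ an independent number of times, with probability generating function
$$q(x)=x^N\Big(\frac{1+x+\dots+x^{N-1}}N\Big)^d .$$
Its length is at most $(G+1)(d+1)N$. Averaging over its placement is the operator $Q=\prod_lq(U_l)$.

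**Lemma 6.** Let $u\in\mathcal M(s)$, $N\ge4\Lambda s$ and $v>0$. Put $\varepsilon=4e^{M^2/(2v)}2^{-G}$.

(a) Let $\nabla_i=S_{u_ix_{J_i}}-1$, with independent positions $J_i$. For $1\le c\le d$, $\|h\|_\infty\le1$ and every $y$,
$$\mathbb E\,|e_c(\nabla)Q\Phi_vh(y)|\le\big(2\Lambda\sqrt{s/N}\big)^c+(4\Lambda s)^c\varepsilon .$$

(b) There are real weights $w(\nu)$, indexed by $\nu\in\{N,\dots,(d+1)N\}^{G+1}$ and not depending on $\mathcal J$, such that $\sum_\nu|w(\nu)|\le2$ and
$$\Big\|\prod_iU(u_i)\,Q\Phi_v-\sum_\nu w(\nu)\prod_lU_l^{\nu_l}\,\Phi_v\Big\|\le s\Big(\frac{2\Lambda s}N\Big)^d+(s+d)(4\Lambda s)^d\varepsilon .$$

*Proof.* For $\|x\|\le1$ and $\|h\|_\infty\le1$,
$$\Phi_vh(y+tx)=\mathbb E\Big[h(y+\sqrt v\,z)\exp\Big(\frac{t\langle x,z\rangle}{\sqrt v}-\frac{t^2\|x\|^2}{2v}\Big)\Big].$$
The right side is entire in $t$, with modulus at most $e^{(\operatorname{Im}t)^2/(2v)}$. Put
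$$\tilde\nabla_i=\sum_l\lambda_l(u_i)(S_{t_lx_{J_i}}-1).$$
By (T2), $\|(\nabla_i-\tilde\nabla_i)\Phi_v\|\le\varepsilon$. Both $\nabla_i$ and $\tilde\nabla_i$ have norm at most $2\Lambda$. Replacing one factor at a time gives
$$\|(e_c(\nabla)-e_c(\tilde\nabla))\Phi_v\|\le s^c\,c\,(2\Lambda)^{c-1}\varepsilon\le(4\Lambda s)^c\varepsilon. \tag{1}$$

Let $\bar\nabla_i=\mathbb E\tilde\nabla_i=\sum_l\lambda_l(u_i)(U_l-1)$. Each factor $U_l-1$ can be absorbed by one of the $d$ uniform factors of $q(U_l)$, because
$$(x-1)\,\frac{1+\dots+x^{N-1}}N=\frac{x^N-1}N .$$
Hence, for $c\le d$ and any set $I$ of indices,
$$e_c(\bar\nabla_i:i\notin I)\,Q=U_0^N\cdots U_G^N\,W. \tag{2}$$
Here $W$ is a polynomial in $U_0,\dots,U_G$ of degree at most $dN$ in each variable. Its coefficients do not depend on $\mathcal J$, and their absolute values sum to at most $(2\Lambda s/N)^c$.

*Part (a).* Expand
$$e_c(\tilde\nabla)Q\Phi_vh(y)=\sum_{|I|\le c}\ \prod_{i\in I}(\tilde\nabla_i-\bar\nabla_i)\;U_0^N\cdots U_G^N\,h_I(y).$$
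By (2), the functions $h_I$ are deterministic and $\|h_I\|_\infty\le(2\Lambda s/N)^{c-|I|}$. The term indexed by $I$ depends only on $(J_i)_{i\in I}$ and has mean zero in each of these variables. The terms are therefore orthogonal.

Fix $I$ with $|I|=k$, and nodes $t_{l_i}$ for $i\in I$. Consider
$$\prod_{i\in I}(S_{t_{l_i}x_{J_i}}-U_{l_i})\;U_0^N\cdots U_G^N\,h_I(y). \tag{3}$$
This is the Hoeffding component, indexed by $I$, of the random variable obtained by evaluating $h_I$ at $y$ plus these $k$ effects plus $N$ further independently placed effects of each size $t_l$.

That random variable is symmetric in the positions of effects of equal size. If $k_l$ of the $l_i$ equal $l$, it therefore has
$$\prod_l\binom{N+k_l}{k_l}\ge\frac{N^k}{k!}$$
mutually orthogonal components with the same norm as (3). So (3) has second moment at most $\|h_I\|_\infty^2\,k!/N^k$.

Summing over the nodes costs a factor $\Lambda^k$ in norm. Thus
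$$\mathbb E|e_c(\tilde\nabla)Q\Phi_vh(y)|^2\le\sum_{k\le c}\binom sk\frac{\Lambda^{2k}k!}{N^k}\Big(\frac{2\Lambda s}N\Big)^{2(c-k)}\le(c+1)\Big(\frac{\Lambda^2s}N\Big)^c .$$
Together with (1), this proves (a).

*Part (b).* Apply Lemma 5 with $V_i=U(u_i)$. Average (1) over the positions to replace each $U(u_i)-1$ by $\bar\nabla_i$. This costs at most $(s+d)(4\Lambda s)^d\varepsilon$. By (2), the terms with $c<d$ give weights of total absolute value at most $\sum_c2^{-c}\le2$. Also by (2), the remainder has norm at most $s(2\Lambda s/N)^d$. ∎

## 4. Proof of Theorem 4

Set
$$\rho=(1+\delta/2)^{-1/2},\quad N=\lceil sp^{\eta/2}\rceil,\quad G=\lceil L^3\rceil,\quad D=\lceil C_0L\rceil,\quad d=D+1 .$$
The constant $C_0$ is chosen in Step 4.

The list $m^\circ$ has two independent parts. One is the $(G,d,N)$-padding. The other consists of $n_0=\lceil2\rho^{-2}NL^2\rceil$ independent $N(0,L^{-2})$ effects, each replaced by zero if it falls outside $[-M,M]$. The total length is $O(NL^4)\le sp^\eta$.

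Call a quantity *negligible* if it is smaller than every fixed power of $1/p$ for large $p$.

### Step 1. Whitening the design

Let $\Sigma=I+(N/p)XX^\top$. Ignoring the truncation of the small Gaussian effects changes their law negligibly in total variation. Given their positions $J_i^\circ$, their contribution plus $\sqrt\delta z^\circ$ is then Gaussian with covariance
$$\Gamma=\sum_{i\le n_0}\Big(\frac\delta{n_0}I+L^{-2}x_{J_i^\circ}x_{J_i^\circ}^\top\Big).$$
After conjugation by $(\mathbb E\Gamma)^{-1/2}$, each summand has norm at most $1/n_0+1/(\delta L^2)=O(L^{-2})$. By (T1), except with negligible probability,
$$\Gamma\succeq\tfrac12\mathbb E\Gamma\succeq\rho^{-2}\Sigma-I .$$

Up to negligible total variation, this contribution is therefore the sum of a $N(0,\rho^{-2}\Sigma-I)$ vector and an independent vector $\xi_1$. To construct $\xi_1$, take it conditionally Gaussian with covariance $\Gamma-(\rho^{-2}\Sigma-I)$ when that matrix is positive semidefinite, and zero otherwise.

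Let $\xi_0\sim N(0,\Sigma-I)$ be independent of everything else. Define
$$\tilde x_j=\Sigma^{-1/2}x_j,\qquad \tilde Y=\Sigma^{-1/2}(Y+\xi_0)=\sum_im_i\tilde x_{J_i}+\tilde z .$$
Then $\|\tilde x_j\|\le1$, and $\tilde z\sim\gamma$ is independent of the positions.

Put $g(y)=\mathbb Ef(\rho^{-1}\Sigma^{1/2}y+\xi_1)$ and $h=Qg$, where $Q$ is built from the columns $\rho\tilde x_j$. By (T3), $T_\rho h(\tilde Y)$ is the average of $f$ at $Y+\xi_0$ plus three independent terms: $\xi_1$, the placed padding, and a $N(0,(\rho^{-2}-1)\Sigma)$ vector. The covariances of this last vector and of $\xi_0$ add up to $\rho^{-2}\Sigma-I$. Hence
$$\big|\mathbb E_{\xi_0}T_\rho h(\tilde Y)-F(Y)\big|\ \text{ is negligible, uniformly in }Y. \tag{4}$$

The mean of $\sum_{i\le s}\tilde x_{J_i}\tilde x_{J_i}^\top$ has norm at most $s/N\le p^{-\eta/2}$. By (T1), there is a constant $k_1=k_1(A,\eta)$ such that
$$\mathcal E=\Big\{\sum_{i\le s}x_{J_i}x_{J_i}^\top\preceq k_1\Sigma\Big\}$$
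has probability at least $1-p^{-A}$. On $\mathcal E$,
$$\Big\|\sum_{i\in I}m_i\tilde x_{J_i}\Big\|^2\le k_1M^2|I|\qquad\text{for all }I\subseteq[s]. \tag{5}$$

### Step 2. Two bounds on interactions

For $\varphi\in L^2(\gamma)$, define
$$\Delta_c\varphi=\sum_{C\subseteq[s],\ |C|=c}\ \sum_{I\subseteq C}(-1)^{|C|-|I|}\,\varphi\Big(\tilde z+\sum_{i\in I}m_i\tilde x_{J_i}\Big).$$
Inclusion–exclusion gives $\sum_c\Delta_c\varphi=\varphi(\tilde Y)$. Moreover, $\Delta_c\varphi=0$ when $\varphi$ is a polynomial of degree less than $c$. Let
$$Z_c(\zeta)=\mathbf 1_{\mathcal E}\,\Delta_cT_\zeta h,$$
viewed as an element of the complex space $L^1(\mathbb P)$.

*On the unit disc.* A change of measure and Cauchy–Schwarz give
$$\mathbb E|\varphi(\tilde z+x)|\le e^{\|x\|^2/2}\|\varphi\|_{L^2(\gamma)}.$$
By (5), the map $\varphi\mapsto\mathbf 1_{\mathcal E}\Delta_c\varphi$ from $L^2(\gamma)$ to $L^1(\mathbb P)$ has norm at most $(2s)^ce^{k_1M^2c/2}$. So $Z_c$ is analytic in the disc, and
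$$\|Z_c(\zeta)\|_1\le p^{Bc}\quad(|\zeta|<1),\qquad B=2+k_1b^2/2 . \tag{6}$$

*On the real segment.* For $\zeta\in[0,\rho]$, (T3) gives
$$\Delta_cT_\zeta h=e_c(\nabla)\,Q\,\Phi_{1-\zeta^2}\,g(\zeta\tilde z).$$
Here $\nabla$ is as in Lemma 6(a), with columns $\rho\tilde x_j$ and effects $u_i=\zeta m_i/\rho\in[-M,M]$.

Apply that lemma conditionally on $\tilde z$. We have $\Lambda=O(\log L)$, $\varepsilon\le e^{-L^3/2}$ and $(4\Lambda s)^d=e^{O(L^2)}$. Therefore, for large $p$,
$$\|Z_c(\zeta)\|_1\le p^{-\eta c/5}\qquad(0\le\zeta\le\rho,\ \ 0\le c\le d). \tag{7}$$

Put $Z=\sum_{c\le D}Z_c$. Lemma 5 expresses $T_\rho h(\tilde Y)-\sum_{c\le D}\Delta_cT_\rho h$ as a weighted sum over sets $T$. In each term, condition on $\tilde z$ and $(J_i)_{i\in T}$, and apply Lemma 6(a) to the remaining effects. This gives the negligible bound
$$\big\|\mathbf 1_{\mathcal E}T_\rho h(\tilde Y)-Z(\rho)\big\|_1\le s\,p^{-\eta d/5}. \tag{8}$$

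### Step 3. A fixed complex neighbourhood

Apply (T4) to $Z_c$ composed with any linear functional of norm one. By (6) and (7),
$$\|Z_c(\zeta)\|_1\le p^{\,c\,[B(1-\omega(\zeta))-\eta\,\omega(\zeta)/5]}\qquad(c\le D).$$
The bracket is continuous in $\zeta$ and negative on $[0,\rho]$. It is therefore negative on some open convex neighbourhood $V$ of $[0,\rho]$ inside the disc. On $V$,
$$\|Z(\zeta)\|_1\le D+1 .$$
The set $V$ depends only on $\rho$, $B$ and $\eta$. In particular, it does not depend on $C_0$, $p$, $X$, $f$ or $m$.

### Step 4. The polynomial

Take a Riemann map from the unit disc onto $V$ that fixes 0, and let $w_0$ be the preimage of $\rho$. Composing it with $w\mapsto w_0w$ gives an analytic map
$$\phi:\{|w|<\varrho\}\to V,\qquad \varrho=1/|w_0|>1,\qquad \phi(0)=0,\qquad\phi(1)=\rho .$$
Choose $C_0=(A+1)/\log\varrho$. Write $Z(\phi(w))=\sum_i\alpha_iw^i$. Cauchy's estimate gives $\|\alpha_i\|_1\le(D+1)\varrho^{-i}$, so
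$$\Big\|Z(\rho)-\sum_{i\le D}\alpha_i\Big\|_1=O(Lp^{-A-1}). \tag{9}$$

For $k\le D$, the $k$th Taylor coefficient of $Z$ at 0 is
$$\mathbf 1_{\mathcal E}\sum_{c\le D}\Delta_ch_k=\mathbf 1_{\mathcal E}\,h_k(\tilde Y),$$
because $\Delta_ch_k=0$ for $c>k$. Since $\phi(0)=0$, it follows that
$$\sum_{i\le D}\alpha_i=\mathbf 1_{\mathcal E}\sum_{k\le D}a_kh_k(\tilde Y),\qquad a_k=\sum_{i\le D}[w^i]\,\phi(w)^k .$$
Define
$$P(y)=\operatorname{Re}\ \mathbb E_{\xi_0}\sum_{k\le D}a_k\,h_k\big(\Sigma^{-1/2}(y+\xi_0)\big).$$
This polynomial has degree at most $D$ and does not depend on $m$. The required error bound follows from (4), (8), (9) and Jensen's inequality.

It remains to bound the coefficients. Since $|\phi|\le1$, we have $|a_k|\le D+1$. Since $\|h_k\|_{L^2(\gamma)}\le1$ and $n\le p$, the monomial coefficients of $h_k$ are at most $p^{O(D)}$. The matrix $\Sigma^{-1/2}$ and the covariance of $\Sigma^{-1/2}\xi_0$ both have norm at most 1. Hence the coefficients of $P$ are also at most $p^{O(D)}$. ∎

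## 5. Proof of Theorem 1

Theorem 4 shows that good polynomials exist. Convex optimization on simulated data finds polynomials that are as good.

Let $\psi(x)=(4|x|-1)_+$. This function is convex and 4-Lipschitz. It satisfies $\psi(x)\ge1$ for $|x|\ge\frac12$, and $\psi(x)\le4x^2$ everywhere. For polynomials $P=(P_j)$, put
$$\ell(P)=\mathbf 1_{\mathcal E}\sum_{j\text{ scored}}\psi\big(P_j(Y)-\operatorname{sgn}\beta_j\big).$$

**Lemma 7.** Consider a family of $p^{O(L)}$ samplable priors on $\mathcal M(s)$. Suppose some $P^0$, of degree $O(L)$ and with coefficients bounded by $p^{O(L)}$, has $\mathbb E\ell(P^0)\le R$ under each prior. Then a single low-degree selector has risk at most $R+p\,\mathbb P(\mathcal E^c)+p^{-A}$ under each prior.

*Proof.* Simulate $p^{CL}$ samples under each prior, where $C$ is a large constant. Minimize the largest of the empirical means of $\ell(P)$, over all $P$ satisfying the stated degree and coefficient bounds.

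This is a convex problem in $p^{O(L)}$ variables. Except with negligible probability, all samples have $\|Y\|\le p^2$, and then the Lipschitz constant is $p^{O(L)}$. Projected subgradient descent solves the problem to accuracy $p^{-A}/4$ in $p^{O(L)}$ steps.

For large $C$, the following two statements hold for all the priors simultaneously, with probability at least $1-p^{-A-1}/5$.

* The empirical mean of $\ell(P^0)$ is at most $R+p^{-A}/4$. This follows from Chebyshev's inequality, since $\mathbb E\ell(P^0)^2\le p^{O(L)}$.
* For every $j$ and every $P_j$, the empirical and true probabilities that $\mathcal E$ holds and a scored error occurs at $j$ differ by at most $p^{-A-1}/4$. This follows from the Vapnik–Chervonenkis inequality. These events are Boolean combinations of fixed sets and two half-spaces in $p^{O(L)}$ monomials.

On $\mathcal E$, the number of errors is at most $\ell(P)$. In all cases it is at most $p$. Adding the bounds proves the lemma. ∎

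Since $A$ is arbitrary, it suffices to prove Theorem 1 with additive error $O(p^{-A})$. Set
$$\eta=\frac{\vartheta-\vartheta'}3,\qquad \delta=\frac r{r'}-1,\qquad s_1=\lfloor sp^\eta\rfloor .$$
In this section we use a second padding, with parameters
$$N=\lceil sp^{\eta/2}\rceil,\qquad d=\lceil3(A+3)/\eta\rceil,\qquad G=\lceil C_1L\rceil,$$
where $C_1$ is a large constant. A *node list* is a list of length at most $s_1$ whose entries are among these $G+1$ nodes. Up to order, there are $p^{O(L)}$ node lists.

### Step 1. A selector for all node lists

By rescaling, $R^*:=R_X^*(\vartheta',r')$ is the minimax risk over $\mathcal M(\lfloor p^{1-\vartheta'}\rfloor)$ with our $\tau$ and $M$ and with noise variance $1+\delta$. Choose a selector $S^*$ whose worst-case risk in that problem is at most $R^*+p^{-A}$.

Apply Theorem 4, with $s_1$ in place of $s$ and $A+1$ in place of $A$, to each function $f_j(y)=\mathbb ES_j^*(y)$. This gives functions $F_j$ and polynomials $P_j^0$.

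Fix $m\in\mathcal M(s_1)$. The combined list $(m,m^\circ)$ has length at most $p^{1-\vartheta'}$, so the guarantee for $S^*$ applies to $Y+X\beta^\circ+\sqrt\delta z^\circ$. Let $\pi_j$ be the conditional probability, given $(\beta,z)$, that $S^*$ makes a scored error at $j$ in this padded problem. Then $\sum_j\mathbb E\pi_j\le R^*+p^{-A}$.

An artificial effect lands on $j$ with probability at most $p^{-\vartheta'}\le\frac18$. For scored $j$, therefore,
$$|F_j(Y)-\operatorname{sgn}\beta_j|\le\tfrac14+2\pi_j,$$
and so
$$\psi\big(P_j^0(Y)-\operatorname{sgn}\beta_j\big)\le8\pi_j+4|P_j^0(Y)-F_j(Y)| .$$
By Lemma 7, there is a low-degree selector $S^1$ whose risk on every node list is at most
$$R_1=8R^*+O(p^{-A}).$$

### Step 2. From node lists to all lists

For each $j$, place a $(G,d,N)$-padding uniformly on $[p]\setminus\{j\}$, obtaining a vector $\beta^{(j)}$. Output
$$\hat S_j(Y)=S_j^1\big(Y+X\beta^{(j)}\big).$$
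This is again a low-degree selector.

For a real number $t$ and a vector $\nu$ of node counts as in Lemma 6(b), consider data in which $\beta_j=t$ and the list with counts $\nu$ is placed on $[p]\setminus\{j\}$. Let $\operatorname{err}_j(t,\nu)$ be the probability that $S_j^1\ne\operatorname{sgn}t$ on these data.

Fix $m\in\mathcal M(s)$, and let $k_0=\lceil(A+1)/\vartheta\rceil$. More than $k_0$ effects land on $j$ with probability at most $p^{-A-1}$. For $I\subseteq[s]$ with $|I|=k\le k_0$, the effects landing on $j$ are exactly those in $I$ with probability at most $p^{-k}$.

Condition on this last event and put $t_I=\sum_{i\in I}m_i$. Apply Lemma 6(b) to the remaining effects, with $v=1$ and $\mathcal J=[p]\setminus\{j\}$. For large $C_1$, the conditional error probability at $j$ is at most
$$\sum_\nu|w_I(\nu)|\operatorname{err}_j(t_I,\nu)+p^{-A-1}. \tag{10}$$
The weights $w_I$ do not depend on $j$. Only two cases are scored.

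*Case $|t_I|\ge\tau$.* Round each $m_i$, $i\in I$, to the next node in the direction of $\operatorname{sgn}t_I$. Call the sum $t_I'$. It has the same sign as $t_I$, and
$$|t_I'|\ge\tau,\qquad |t_I-t_I'|\le\Delta:=k_0\pi M/G .$$
The likelihood ratio between two standard Gaussian laws whose means differ by at most $\Delta\le\frac12$ exceeds 2 with probability at most $e^{-1/(8\Delta^2)}$. For large $C_1$, this gives
$$\operatorname{err}_j(t_I,\nu)\le2\operatorname{err}_j(t_I',\nu)+p^{-A-1}. \tag{11}$$

Now place on $[p]$ the node list consisting of $\nu$ and the $k$ rounded effects. Its length is at most $s_1$. Since every $\nu_l\ge N$, coordinate $j$ receives exactly the multiset of rounded effects with probability at least
$$\frac{N^k}{k!}\,p^{-k}(1-1/p)^{s_1}\ge\frac{(N/p)^k}{2\,k!}.$$
Conditionally on this event, the error probability at $j$ is $\operatorname{err}_j(t_I',\nu)$. Hence
$$\sum_j\operatorname{err}_j(t_I',\nu)\le2\,k!\,(p/N)^kR_1. \tag{12}$$

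*Case $t_I=0$.* Take $t_I'=0$. Placing $\nu$ alone gives $\sum_j\operatorname{err}_j(0,\nu)\le2R_1$. So (11) and (12) hold in this case too.

Combining (10), (11) and (12), we obtain
$$R(\hat S,m)\le\sum_{k\le k_0}\binom skp^{-k}\cdot8\,k!\,(p/N)^kR_1+O(p^{-A})\le11R_1+O(p^{-A}).$$
This is at most $88R^*+O(p^{-A})$. ∎

## 6. Proof of Theorem 3

The artificial effects of Theorem 4 violate the beta-min condition. We show by an entropy argument that they cause few errors when they are diluted among many more effects drawn from $\pi$.

Let $(\vartheta,r)$ be an interior point of $\mathcal A$. Choose $r'<r$ close to $r$, and put $\delta=r/r'-1$ and $\kappa=\delta/(2+\delta)$. Then choose $\vartheta'<\vartheta$ so close to $\vartheta$ that
$$(\vartheta',r')\in\mathcal A,\qquad (1+\kappa)\vartheta'>\vartheta .$$
Let $t=\lfloor p^{1-\vartheta'}\rfloor$ and $\eta=(\vartheta-\vartheta')/2$. Let $\xi=X\beta^\circ$ come from Theorem 4, with the list $m^\circ$ lengthened by zeros to $w=\lfloor sp^\eta\rfloor$ entries. Below, $c>0$ is a sufficiently small constant.

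Take independent pairs $(J_l,m_l)$, $l\le t$, from the model. Define
$$V_l=(J_l,\operatorname{sgn}m_l),\qquad Y_i=\sum_{l\le i}m_lx_{J_l}+z+\sqrt\delta z^\circ,\qquad K^i_v=\#\{l\le i:V_l=v\},$$
where $v\in[p]\times\{\pm\}$. Write $V=(V_1,\dots,V_t)$, and let $\mathsf H$ and $\mathsf I$ denote entropy and mutual information.

### Step 1. The conditional entropy is small

After rescaling, $Y_t$ is an instance with parameters $(\vartheta',r')$. Given the output of its Bayes selector, we can describe $K^t$ by listing $(j,K^t_{j+},K^t_{j-})$ for each $j$ where the selector errs or where two or more effects land. Each entry costs $O(L)$ nats. Hence
$$\mathsf H(V\mid Y_t)\le\log t!+O(L)\big(R_X^\pi(\vartheta',r')+t^2/p+1\big).$$

By independence and data processing,
$$\mathsf H(V\mid Y_t+\xi)=\mathsf H(V\mid Y_t)+\mathsf I(V;\xi\mid Y_t+\xi)\le\mathsf H(V\mid Y_t)+\mathsf I(\xi;\xi+z).$$
The positions in $\xi$ have entropy $wL$. Given them, $\xi$ lies in a known subspace of dimension at most $w$ and has norm at most $wM$. The Gaussian capacity bound therefore gives
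$$\mathsf I(\xi;\xi+z)\le wL+\tfrac w2\log(1+wM^2)=O(wL).$$
We conclude that
$$\mathsf H(V\mid Y_t+\xi)\le\log t!+O(tp^{-c}). \tag{13}$$

### Step 2. An estimator that tolerates $\xi$

Let $q^i=\mathbb E[K^i\mid Y_i+\xi]$. By exchangeability, $\mathbb P(V_i=v\mid Y_i+\xi)=q^i_v/i$.

Use the chain rule, and in its $i$th term condition further on all the pairs with $l>i$. This gives
$$\mathsf H(V\mid Y_t+\xi)\ge\sum_{i\le t}\mathsf H(V_i\mid Y_i+\xi)=\log t!+\sum_{i\le t}\frac1i\,\mathbb E\sum_vq^i_v\log\frac1{q^i_v}.$$
Now $q\log(1/q)\ge q-q^2$ for $q\ge0$, and
$$\mathbb E\sum_v\big(q_v^i-(q_v^i)^2\big)=\mathbb E\|K^i-q^i\|^2-\mathbb E\sum_vK_v^i(K_v^i-1)\ge\mathbb E\|K^i-q^i\|^2-i^2/p .$$
By (13), some $i\in[t/2,t]$ has $\mathbb E\|K^i-q^i\|^2=O(ip^{-c})$.

Fix this $i$. Let $f_v=\min(q_v^i,1)$, a function of $Y_i+\xi$, and put $W=K^i-f$. Since $|W_v|\le|K_v^i-q_v^i|+(K_v^i-1)_+$, we still have $\mathbb E\|W\|^2=O(ip^{-c})$.

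### Step 3. Averaging out the extra effects

Regard the first $s$ pairs and $z$ as the real data, so that $Y=\sum_{l\le s}m_lx_{J_l}+z$. Let $F(Y)$ be the conditional mean of $f$ given these variables, and let $\bar f=\mathbb E[f\mid z]$. Then
$$\bar W:=\mathbb E\big[W\mid z,(J_l,m_l)_{l\le s}\big]-\mathbb E[W\mid z]=K^s-\mathbb EK^s-F(Y)+\bar f .$$
The vector $W$ is symmetric in the $i$ pairs. Disjoint blocks of $s$ pairs therefore give $\lfloor i/s\rfloor$ mutually orthogonal projections of $W$, each with the same norm as $\bar W$. By Bessel's inequality, $\mathbb E\|\bar W\|^2=O(sp^{-c})$. Also $\|\mathbb EK^s\|^2\le s^2/p$.

To bound $\bar f$, let $z'=(z+\sqrt\delta z^\circ)/\sqrt{1+\delta}$ and $\varphi_v(z')=\mathbb E[f_v\mid z']$. Then $0\le\varphi_v\le1$ and $\mathbb E\varphi_v\le t/p$. Moreover $\bar f_v=T_\zeta\varphi_v(z)$ with $\zeta=(1+\delta)^{-1/2}$. Since $2/(1+\zeta^2)=1+\kappa$, the inequality in (T3) gives
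$$\mathbb E\|\bar f\|^2\le2p\,(t/p)^{1+\kappa}=O(sp^{-c}).$$
Therefore $\mathbb E\|K^s-F(Y)\|^2=O(sp^{-c})$.

### Step 4. Conclusion

If at most one real effect lands on $j$, then $\operatorname{sgn}\beta_j=K^s_{j+}-K^s_{j-}$. The expected number of other coordinates is at most $s^2/p$. Using $\psi(x)\le4x^2$, we get
$$\mathbb E\sum_j\psi\big(F_{j+}(Y)-F_{j-}(Y)-\operatorname{sgn}\beta_j\big)=O(sp^{-c}).$$

Apply Theorem 4 with $A=2$ to each of the functions
$$y\mapsto\mathbb E\,(f_{j+}-f_{j-})\Big(y+\sum_{s<l\le i}m_lx_{J_l}\Big).$$
The smoothed function in that theorem is exactly $F_{j+}-F_{j-}$. We obtain polynomials $P^0$ with $\mathbb E\ell(P^0)=O(sp^{-c})$. Lemma 7, applied to the single prior defined by $\pi$, completes the proof. ∎
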